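\documentclass[11pt,letterpaper]{amsart}
\usepackage[letterpaper,top=3.8cm,bottom=3.8cm,left=3.7cm,right=3.7cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Symmetric bilinear forms with even minimum distance]{Codes of symmetric bilinear forms\\with even minimum distance}
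\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $q=p^e$ be a power of an odd prime $p$ and let $X(m,q)$ be the set of symmetric bilinear forms on $\F_q^m$. A $d$-code is a subset of $X(m,q)$ in which all nonzero differences have rank at least $d$. Its largest size is unknown for even $d<m$, and the gap between the known bounds is widest when $m$ is odd and $d=m-1$. We prove that every $(m-1)$-code has at most $1+4q^{2m-1}(37/m)^{e/2}$ elements. For odd $m$, this improves the bound derived from Delsarte's inequalities by a factor that tends to infinity with $m$ and, for fixed $p$ and $m>37$, by a power of $q$. The proof uses $p$-adic expansions of exponential sums. We also determine all possible sizes of $t$-designs in $X(m,q)$, which shows that nonadditive designs are never smaller than the best additive ones. Finally, we construct optimal additive $d$-codes for all even $m$ and $d$, extending a family known for $d=m-2$ and $m\in\{6,8,10\}$.
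\end{abstract}

\maketitle

\section{Introduction}

Throughout, $q=p^e$ is a power of an odd prime $p$, and $X(m,q)$ denotes the space of symmetric bilinear forms on an $m$-dimensional vector space over $\F_q$. A subset $Y$ of $X(m,q)$ is a \emph{$d$-code} if the difference of any two distinct members has rank at least $d$, and it is \emph{additive} if it is a subgroup. Schmidt~\cite{Sch2015} determined the eigenvalues of the association scheme on $X(m,q)$ and deduced that the largest size of an additive $d$-code is
\begin{equation}
\begin{cases}
q^{m(m-d+2)/2}     & \text{for $m-d$ even}\\[1ex]
q^{(m+1)(m-d+1)/2} & \text{for $m-d$ odd}.
\end{cases}   \label{eqn:additive}
\end{equation}
For odd $d$, he showed that no $d$-code is larger than~\eqref{eqn:additive}. For even $d$, he asked whether this remains true.

For $d=2$ it does not. Cossidente, Marino, and Pavese~\cite{CosMarPav2022} found larger $2$-codes in $X(3,q)$, and also improved the upper bound in that space by a factor of about two. Messia and Zullo~\cite{MesZul2026} recently gave larger $2$-codes for all odd $m\ge3$. For even $d$ with $4\le d<m$, we know of no code exceeding~\eqref{eqn:additive}, and of no upper bound better than the one obtained from Delsarte's inequalities in~\cite[Proposition~3.7]{Sch2015}. For given $q$ and $m$ with $m$ odd, these two bounds are furthest apart when $d=m-1$. The largest size of a code then lies between
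\begin{equation}
q^{m+1}\quad\text{and}\quad q^{2m}\,\frac{1+q^{-m+1}}{q+1}.   \label{eqn:gap}
\end{equation}

Our main result, proved in Section~\ref{sec:bounds}, is that every $(m-1)$-code $Y$ in $X(m,q)$ satisfies
\begin{equation}
\abs{Y}\le 1+4\,q^{2m-1}\Big(\frac{37}{m}\Big)^{e/2}.   \label{eqn:main}
\end{equation}
The upper bound in~\eqref{eqn:gap} therefore has the wrong order of magnitude as $m$ grows, for every $q$. Moreover, if $p$ and $m>37$ are fixed, then~\eqref{eqn:main} lowers the exponent of $q$ from $2m-1$ to $2m-1-\tfrac12\log_p(m/37)$.

The proof bounds the $p$-rank of a matrix whose restriction to $Y$ is diagonal. This principle goes back to Haemers~\cite{Hae1979}. It was applied to polar spaces by Blokhuis and Moorhouse~\cite{BloMoo1995} and, in the work closest to ours, to partial spreads of Hermitian polar spaces by Ihringer, Sin, and Xiang~\cite{IhrSinXia2018}. For partial spreads, a power of a determinant supplies the matrix. Here the matrix must vanish on differences of corank one as well, and we obtain it by dividing a combination of two exponential sums by $q$. We therefore need these sums modulo $pq$, rather than modulo $p$. They are studied in Section~\ref{sec:sums}, using Dwork's splitting function~\cite{Dwo1962} in the manner of Adolphson and Sperber~\cite{AdoSpe1987}. The bookkeeping by $p$-adic digits is similar in spirit to that of Chandler, Sin, and Xiang~\cite{ChaSinXia2006}.

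Section~\ref{sec:bounds} also answers the dual of Schmidt's question. We show that the size of every $t$-design is a multiple of the size of the smallest additive $t$-design.

In Section~\ref{sec:constructions} we construct additive $d$-codes of size~\eqref{eqn:additive} for all even $m$ and $d$. For $d\ge4$, they are inequivalent to the codes in~\cite{Sch2015}. Tang and Zhou~\cite{TanZho2025} obtained codes of this shape for $d=m-2$ and $m\in\{6,8,10\}$, and a related construction for $d=2$ appears in~\cite{LonLunTroZho2020}. Section~\ref{sec:coding} gives consequences for classical codes.

These results do not settle Schmidt's question for $d\ge4$. For fixed $q$, the gap in~\eqref{eqn:gap} is exponential in $m$, and~\eqref{eqn:main} reduces it only by a power of $m$. We do not improve the upper bound for $d<m-1$.

\section{Two exponential sums}
\label{sec:sums}

In this section and the next, we identify $X=X(m,q)$ with the set of symmetric $m\times m$ matrices over $\F_q$. The \emph{corank} of $A\in X$ is $\cor A=m-\rank A$. Our aim is to approximate the matrices
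\[
\big(q^{\cor(A-B)}\big)_{A,B\in X}\quad\text{and}\quad\big((-q)^{\cor(A-B)}\big)_{A,B\in X}
\]
$p$-adically by matrices of small rank.

Let $\Cp$ be the completion of an algebraic closure of $\mathbb{Q}_p$, with valuation $\ord$ normalised by $\ord p=1$. For $x\in\overline{\F}_p$, let $\hat x\in\Cp$ be its Teichm\"uller lift. We use the following standard result (see~\cite{Dwo1962} or~\cite{AdoSpe1987}).

\begin{lemma}
\label{lem:dwork}
There exist a primitive $p$-th root of unity $\zeta\in\Cp$ and a power series $\theta(T)=\sum_{k\ge0}\theta_kT^k$ over $\Cp$ with $\ord\theta_k\ge k/(p-1)$ such that, for all $f\ge1$ and all $x\in\F_{p^f}$,
\[
\zeta^{\Tr_{\F_{p^f}/\F_p}(x)}=\prod_{i=0}^{f-1}\theta\big(\hat x^{p^i}\big).
\]
\end{lemma}

Put $\psi(x)=\zeta^{\Tr_{\F_q/\F_p}(x)}$ for $x\in\F_q$. Fix $\e\in\{-1,1\}$ and define
\[
E=\begin{cases}
\F_q\times\F_q & \text{for $\e=1$}\\
\F_{q^2} & \text{for $\e=-1$}.
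\end{cases}
\]
Let $z\mapsto\bar z$ be the nontrivial automorphism of the $\F_q$-algebra $E$. For $A\in X$ and $z\in E^m$, write
\[
A[z]=\sum_{r,s=1}^mA_{rs}z_r\bar z_s,
\]
which is an element of $\F_q$. The sum $\sum_{z\in E}\psi(az\bar z)$ equals $\e q$ for $a\in\F_q^*$ and equals $q^2$ for $a=0$. Diagonalising $A$ therefore gives
\begin{equation}
(\e q)^{\cor A}=\e^mq^{-m}\sum_{z\in E^m}\psi(A[z]).   \label{eqn:corank}
\end{equation}

Let $\Sigma$ be the set of the $2e$ ring homomorphisms $E\to\overline{\F}_p$. For $\iota\in\Sigma$, define $\iota^+$ and $\bar\iota$ in $\Sigma$ by $\iota^+(z)=\iota(z)^p$ and $\bar\iota(z)=\iota(\bar z)$. These two permutations of $\Sigma$ commute, and the second is an involution without fixed points. The inverse of the first is denoted by $\iota\mapsto\iota^-$.

An \emph{exponent} is a family $a=(a_{r,\iota})$ of nonnegative integers, indexed by $r\in\{1,\dots,m\}$ and $\iota\in\Sigma$. We write
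\[
\abs{a}_\iota=\sum_ra_{r,\iota},\qquad \abs{a}=\sum_\iota\abs{a}_\iota,\qquad Z^a=\prod_{r,\iota}Z_{r,\iota}^{a_{r,\iota}},
\]
where $Z_{r,\iota}$ is the function on $E^m$ that sends $z$ to the Teichm\"uller lift of $\iota(z_r)$. We call $a$ \emph{balanced} if $\abs{a}_\iota=\abs{a}_{\bar\iota}$ for all $\iota\in\Sigma$.

\begin{lemma}
\label{lem:expansion}
For each $A\in X$, there is an expansion
\[
\psi(A[z])=\sum_{a\ \mathrm{balanced}}f_a(A)\,Z^a(z)\quad\text{with}\quad\ord f_a(A)\ge\frac{\abs{a}}{2(p-1)}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dwork}, we have $\psi(x+\bar x)=\prod_{\iota\in\Sigma}\theta(\widehat{\iota(x)})$ for all $x\in E$. Since $A[z]$ is the sum over $r$ and $s$ of $x+\bar x$ with $x=A_{rs}z_r\bar z_s/2$, it follows that
\[
\psi(A[z])=\prod_{r,s}\,\prod_{\iota\in\Sigma}\theta\Big(\widehat{\iota(A_{rs}/2)}\,Z_{r,\iota}(z)\,Z_{s,\bar\iota}(z)\Big).
\]
The monomial $Z_{r,\iota}Z_{s,\bar\iota}$ is balanced of degree two, and its $k$-th power occurs in the corresponding factor with a coefficient of valuation at least $k/(p-1)$. Now multiply out.
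\end{proof}

For an exponent $c$, put
\[
S(c)=q^{-m}\sum_{z\in E^m}Z^c(z).
\]

\begin{lemma}
\label{lem:monomial}
We have $\ord S(c)\ge-\abs{c}/(2(p-1))$ for every exponent $c$.
\end{lemma}
\begin{proof}
The ring $E^m$ is a product of fields $\F_{p^f}$, whose degrees $f$ add up to $2me$. Accordingly, $q^mS(c)$ is a product of sums
\begin{equation}
\sum_{x\in\F_{p^f}}\hat x^{\,c_0+c_1p+\dots+c_{f-1}p^{f-1}},   \label{eqn:factor}
\end{equation}
where each entry of $c$ appears in exactly one factor. It suffices to show that the valuation of~\eqref{eqn:factor} is at least $f/2-\sum_ic_i/(2(p-1))$.

If all $c_i$ vanish, then~\eqref{eqn:factor} equals $p^f$. Otherwise it is zero, unless $p^f-1$ divides $\sum_ic_ip^i$, in which case it equals $p^f-1$. In this last case, perform cyclic carries on $(c_0,\dots,c_{f-1})$ until all entries are less than $p$. This preserves $\sum_ic_ip^i$ modulo $p^f-1$, does not increase $\sum_ic_i$, and does not produce the zero vector. The result must be $(p-1,\dots,p-1)$, and so $\sum_ic_i\ge f(p-1)$.
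\end{proof}

Let $M$ be the largest coefficient of $(1+x+\dots+x^{p-1})^{2m}$, and put $\beta=3+2\sqrt2$.

\begin{proposition}
\label{pro:approximation}
For each $\e\in\{-1,1\}$, there is a matrix $H_\e$ over $\Cp$, with rows and columns indexed by $X$, such that $\rank H_\e\le2(\beta M)^e$ and
\[
\ord\big(H_\e(A,B)-(\e q)^{\cor(A-B)}\big)\ge e+1\quad\text{for all $A,B\in X$}.
\]
\end{proposition}
\begin{proof}
We have $Z_{r,\iota}^p=Z_{r,\iota^+}$. For each balanced exponent $a$, fix a sequence of such substitutions that leads to an exponent $a^*$ with all entries less than $p$. Let $u_\iota(a)$ be the number of substitutions applied to the variables $Z_{1,\iota},\dots,Z_{m,\iota}$, and put $u(a)=\sum_\iota u_\iota(a)$. Then $Z^a=Z^{a^*}$ and
\begin{gather}
\abs{a^*}_\iota=\abs{a}_\iota-p\,u_\iota(a)+u_{\iota^-}(a),   \label{eqn:carry}\\
\abs{a^*}=\abs{a}-(p-1)\,u(a).   \label{eqn:total}
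\end{gather}
From~\eqref{eqn:corank} and Lemma~\ref{lem:expansion} we obtain the convergent series
\begin{equation}
(\e q)^{\cor(A-B)}=\e^m\sum_{a,b\ \mathrm{balanced}}f_a(A)\,f_b(-B)\,S(a^*+b^*).   \label{eqn:series}
\end{equation}
By Lemmas~\ref{lem:expansion} and~\ref{lem:monomial} and by~\eqref{eqn:total}, the term indexed by $(a,b)$ has valuation at least
\[
\frac{\abs{a}+\abs{b}-\abs{a^*}-\abs{b^*}}{2(p-1)}=\frac{u(a)+u(b)}{2}.
\]
Define $H_\e(A,B)$ by discarding from~\eqref{eqn:series} all terms with $u(a)>e$ and $u(b)>e$. The discarded terms have valuation at least $e+1$, as required.

To bound the rank, put
\[
\A=\{a^*:\text{$a$ is balanced and $u(a)\le e$}\}.
\]
Group the terms with $u(a)\le e$ according to the value of $a^*\in\A$. Each group is a function of $A$ times a function of $B$. The other retained terms satisfy $u(a)>e$ and $u(b)\le e$, and we group them in the same way according to $b^*\in\A$. Hence $\rank H_\e\le2\abs{\A}$.

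It remains to show that $\abs{\A}\le(\beta M)^e$. Let $\iota_1,\dots,\iota_e$ represent the pairs $\{\iota,\bar\iota\}$ in $\Sigma$. Given a balanced $a$ with $u(a)\le e$, put $\delta_\iota=u_\iota(a)-u_{\bar\iota}(a)$. Since $\delta_{\bar\iota}=-\delta_\iota$, these numbers are determined by the vector $\delta=(\delta_{\iota_1},\dots,\delta_{\iota_e})$, which satisfies $\lVert\delta\rVert_1\le e$. For $0<x<1$, the number of such integer vectors is at most
\[
\sum_{\delta\in\Z^e}x^{\lVert\delta\rVert_1-e}=\bigg(\frac{1+x}{x(1-x)}\bigg)^e,
\]
and this equals $\beta^e$ for $x=\sqrt2-1$.

Because $a$ is balanced,~\eqref{eqn:carry} gives
\[
\abs{a^*}_\iota-\abs{a^*}_{\bar\iota}=-p\,\delta_\iota+\delta_{\iota^-}.
\]
Thus $\delta$ determines, for each $\iota\in\{\iota_1,\dots,\iota_e\}$, the sum of the $2m$ numbers $a^*_{r,\iota}$ and $p-1-a^*_{r,\bar\iota}$, where $1\le r\le m$. These numbers lie in $\{0,\dots,p-1\}$, so there are at most $M$ choices for them. Hence each $\delta$ accounts for at most $M^e$ elements of $\A$.
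\end{proof}

\section{Bounds on codes and designs}
\label{sec:bounds}

\subsection{Codes}

We now prove~\eqref{eqn:main}.

\begin{theorem}
\label{thm:main}
Let $m\ge2$ and let $Y$ be an $(m-1)$-code in $X(m,q)$, where $q=p^e$. Then
\[
\abs{Y}\le1+4(\beta M)^e\le1+4\,q^{2m-1}\Big(\frac{37}{m}\Big)^{e/2}.
\]
\end{theorem}
\begin{proof}
For integers $c\ge0$, define
\[
\kappa(c)=\frac{(q+1)\,q^c+(q-1)(-q)^c}{2q}-1.
\]
Then $\kappa(0)=\kappa(1)=0$, and $\kappa(c)$ is an integer congruent to $-1$ modulo $p$ for $c\ge2$. With $J$ denoting the all-one matrix, let
\[
K=\frac{(q+1)H_1+(q-1)H_{-1}}{2q}-J.
\]
Since $\ord(2q)=e$, Proposition~\ref{pro:approximation} shows that
\[
\ord\big(K(A,B)-\kappa(\cor(A-B))\big)\ge1\quad\text{for all $A,B\in X$}.
\]
For $A,B\in Y$, the corank of $A-B$ is at most $1$ if $A\ne B$ and equals $m\ge2$ if $A=B$. The submatrix of $K$ indexed by $Y\times Y$ is therefore congruent to $-I$ modulo $p$, and so is nonsingular. Hence
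\[
\abs{Y}\le\rank K\le1+4(\beta M)^e.
\]

Mattner and Roos~\cite{MatRoo2008} proved that, for $\ell\ge2$ and $k\ne2$, a sum of $k$ independent random variables, each uniform on $\{0,\dots,\ell-1\}$, takes every value with probability less than $\sqrt{6/(\pi(\ell^2-1)k)}$. Take $\ell=p$ and $k=2m$, and use $p^2-1\ge8p^2/9$, to obtain
\[
M<p^{2m-1}\sqrt{\frac{27}{8\pi m}}.
\]
Since $27\beta^2/(8\pi)<37$, the second inequality follows.
\end{proof}

The bound carries over to the symplectic polar space, whose codes are studied in~\cite{SchWei2023}.

\begin{corollary}
\label{cor:polar}
Let $m\ge2$. A set of maximal totally isotropic subspaces of a $2m$-dimensional symplectic space over $\F_q$, any two of which meet in dimension at most one, has at most $2+8q^{2m-1}(37/m)^{e/2}$ members.
\end{corollary}
\begin{proof}
There are $\prod_{i=1}^m(q^i+1)$ maximal totally isotropic subspaces, and $q^{m(m+1)/2}$ of them are complementary to a given one. This is more than half of them, because $\prod_{i\ge1}(1+3^{-i})<2$. By averaging, some maximal totally isotropic subspace is complementary to at least half of the members of the set. These members are graphs of symmetric matrices, and the graphs of $A$ and $B$ meet in dimension $\cor(A-B)$. Now apply Theorem~\ref{thm:main}.
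\end{proof}

\subsection{Designs}

Let $\chi$ be a nontrivial complex character of $(\F_q,+)$ and put $\ang{A,C}=\chi(\tr(AC))$. A nonempty subset $Y$ of $X$ is a \emph{$t$-design} if
\begin{equation}
\sum_{A\in Y}\ang{A,C}=0\quad\text{for all $C\in X$ with $1\le\rank C\le t$}.   \label{eqn:design}
\end{equation}
This agrees with the definition in~\cite{Sch2015}, since each entry of the dual inner distribution of $Y$ is $1/\abs{Y}$ times the sum of the squared absolute values of the character sums in~\eqref{eqn:design} over one class of the scheme. An additive set is a $t$-design precisely when its dual with respect to $\ang{\cdot,\cdot}$ is a $(t+1)$-code.

We recall the facts we need about the eigenvalues. Let ${n\brack k}$ denote the Gaussian binomial coefficient with base $q^2$. For $0\le k\le n$, it is an integer congruent to $1$ modulo $p$. The numbers $F^{(m)}_r(s)$ of~\cite[Section~2]{Sch2015} satisfy
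\begin{equation}
\sum_{r=0}^j{n-r\brack n-j}F^{(m)}_r(s)={n-s\brack j}c^j\quad\text{for $0\le j\le n$},   \label{eqn:transform}
\end{equation}
where $n=\floor{m/2}$ and $c=q^{m(m-1)/(2n)}$. By the proof of~\cite[Lemma~3.2]{Sch2015}, we have
\begin{equation}
\sum_{\rank C\in\{2r-1,2r\}}\ang{A,C}=F^{(m+1)}_r(s)\quad\text{if $\rank A\in\{2s-1,2s\}$}   \label{eqn:ev1}
\end{equation}
and
\begin{equation}
\sum_{\rank C\in\{2r,2r+1\}}\ang{A,C}=
\begin{cases}
\pm q^{m-s}F^{(m)}_r(s) & \text{if $\rank A=2s$}\\
0 & \text{if $\rank A$ is odd},
\end{cases}   \label{eqn:ev2}
\end{equation}
where the sign depends only on $A$.

\begin{theorem}
\label{thm:designs}
Let $1\le t\le m-1$. There is a $t$-design of size $N$ in $X(m,q)$ if and only if $0<N\le q^{m(m+1)/2}$ and $N$ is a multiple of
\[
N_0=\begin{cases}
q^{mt/2} & \text{for $m-t$ odd}\\[1ex]
q^{(m+1)t/2} & \text{for $m-t$ even}.
\end{cases}
\]
\end{theorem}
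\begin{proof}
The dual of an additive $(t+1)$-code of size~\eqref{eqn:additive} is a $t$-design of size $N_0$. Every nonempty union of its cosets is again a $t$-design, which proves sufficiency. Conversely, let $Y$ be a $t$-design.

First let $t=2j$. Put $n=\floor{(m+1)/2}$ and $c=q^{m(m+1)/(2n)}$, and define
\[
\Phi(A)=\sum_{r=0}^j{n-r\brack n-j}\sum_{\rank C\in\{2r-1,2r\}}\ang{A,C}.
\]
By~\eqref{eqn:ev1} and by~\eqref{eqn:transform} with $m$ replaced by $m+1$, each value of $\Phi$ is an integer divisible by $c^j=N_0$.

Now let $t=2j+1$. Put $n=\floor{m/2}$ and $c=q^{m(m-1)/(2n)}$, and define
\[
\Phi(A)=\sum_{r=0}^j{n-r\brack n-j}\sum_{\rank C\in\{2r,2r+1\}}\ang{A,C}.
\]
By~\eqref{eqn:ev2} and~\eqref{eqn:transform}, each nonzero value of $\Phi$ has the form $\pm q^{m-s}c^j{n-s\brack j}$ with $s\le n-j$. It is therefore divisible by $q^{m-n+j}c^j=N_0$.

In both cases,~\eqref{eqn:design} gives $\sum_{A\in Y}\Phi(A)={n\brack j}\abs{Y}$. Since $N_0$ is a power of $p$ and ${n\brack j}$ is prime to $p$, we conclude that $N_0$ divides $\abs{Y}$.
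\end{proof}

\section{Constructions}
\label{sec:constructions}

In this section $m=2n$ is even. Let $L=\F_{q^m}$, let $\Tr:L\to\F_q$ be the trace, and let $\sigma$ generate the Galois group of $L$ over $\F_q$. We take $V=L$ as the underlying $\F_q$-space. Every bilinear form on $V$ can be written uniquely as
\begin{equation}
B(x,y)=\Tr\bigg(\sum_{j\in\Z/m\Z}b_j\,x\,y^{\sigma^j}\bigg)\quad\text{with $b_j\in L$},   \label{eqn:form}
\end{equation}
and it is symmetric if and only if $b_{-j}=b_j^{\sigma^{-j}}$ for all $j$. Thus a symmetric form is specified by arbitrary elements $b_0,\dots,b_{n-1}\in L$ and $b_n\in\F_{q^n}$.

Fix a nonsquare $\nu\in L$. For $0\le t\le n-1$, define
\[
Y_t=\{B\in X(m,q):b_0=\dots=b_{t-1}=0\text{ and }b_t\in\nu\,\F_{q^n}\}.
\]

\begin{theorem}
\label{thm:construction}
The set $Y_t$ is an $\F_q$-linear $(2t+2)$-code of size $q^{m(n-t)}$, and so attains~\eqref{eqn:additive}.
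\end{theorem}

The size of $Y_t$ is $q^n\cdot q^{m(n-t-1)}\cdot q^n$. Every element of $\F_{q^n}^*$ is a $(q^n+1)$-th power in $L$, and hence a square, so $\nu\,\F_{q^n}$ contains no nonzero square. Theorem~\ref{thm:construction} is therefore a consequence of the following lemma.

\begin{lemma}
\label{lem:square}
Let $0\le t\le n-1$ and let $B$ be a nonzero symmetric form with $b_0=\dots=b_{t-1}=0$. If $\rank B\le2t+1$, then $b_t$ is a nonzero square in $L$.
\end{lemma}

Before the proof, we extend scalars. The maps $x\mapsto x^{\sigma^i}$ extend to a basis of the space of $L$-linear functionals on $V\otimes L$. Let $(e_i)_{i\in\Z/m\Z}$ be the dual basis, and denote the $L$-bilinear extension of $B$ again by $B$. Then
\begin{equation}
B(e_i,e_j)=b_{j-i}^{\sigma^i},   \label{eqn:gram}
\end{equation}
and the semilinear map $\phi=1\otimes\sigma$ sends $e_i$ to $e_{i+1}$.

\begin{proof}[Proof of Lemma~\ref{lem:square}]
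Let $W$ be the quotient of $V$ by the radical of $B$, and let $x_i$ be the image of $e_i$ in $W\otimes L$. Then $\phi x_i=x_{i+1}$, and~\eqref{eqn:gram} gives
\begin{equation}
B(x_i,x_j)=0\quad\text{for $\abs{i-j}<t$},\qquad B(x_i,x_{i+t})=b_t^{\sigma^i}.   \label{eqn:band}
\end{equation}
If $x_k$ lies in the span of $x_0,\dots,x_{k-1}$, then this span is invariant under $\phi$ and so equals $W\otimes L$. Hence any $\dim W$ consecutive vectors $x_i$ span $W\otimes L$. If $b_t$ were zero, then $x_0$ would be orthogonal to the spanning set $x_{-t},\dots,x_t$. This would force $x_0=0$ and $B=0$. Thus $b_t\ne0$.

Since $m$ is even, all elements of $\F_q^*$ are squares in $L$. For $t=0$, the space $W$ has dimension one, so $b_0=B(x_0,x_0)$ is a square times an element of $\F_q^*$, and we are done.

Let $t\ge1$. By adding an orthogonal summand if necessary, we enlarge $W$ to a nondegenerate space of dimension $2t+1$ over $\F_q$. It contains a totally isotropic $\F_q$-subspace $T$ with basis $f_1,\dots,f_t$. We claim that
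\[
\Delta=\det\big(B(x_{i-1},f_j)\big)_{1\le i,j\le t}
\]
is nonzero. Otherwise some vector $w=\sum_{i=g}^hc_ix_i$, with $0\le g\le h\le t-1$ and $c_gc_h\ne0$, is orthogonal to $T\otimes L$. By~\eqref{eqn:band}, this vector is isotropic. Since $T^\perp/T$ is a nondegenerate space of dimension one, $w$ lies in $T\otimes L$, and so does $\phi^kw$ for every $k$. Take $k=t-h+g$. In the expansion of $B(w,\phi^kw)$, the differences between the indices lie in the interval $(-t,t]$, and the difference $t$ occurs once. Hence~\eqref{eqn:band} gives
\[
B(w,\phi^kw)=c_g\,c_h^{\sigma^k}\,b_t^{\sigma^g}\ne0,
\]
contradicting that $T$ is totally isotropic. This proves the claim.

Let $U$ be the span of $x_1,\dots,x_{t-1}$, which is totally isotropic of dimension $t-1$. By cofactor expansion, there is a vector $f\in T\otimes L$ such that, for every $w$, the value $B(w,f)$ is the determinant obtained from $\Delta$ by replacing $x_0$ by $w$. Then $f$ is orthogonal to $U$, and
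\[
B(x_0,f)=\Delta,\qquad B(x_t,f)=(-1)^{t-1}\Delta^\sigma.
\]
The vectors $x_0,x_t,f$ are isotropic and orthogonal to $U$, and their Gram determinant is
\[
2B(x_0,x_t)B(x_0,f)B(x_t,f)=\pm2\,b_t\,\Delta^{1+\sigma}\ne0.
\]
The orthogonal complement of their span is nondegenerate of dimension $2t-2$ and contains $U$. It is therefore hyperbolic, with discriminant $\pm1$. It follows that, modulo squares in $L$, the element $\pm2\,b_t\,\Delta^{1+\sigma}$ equals the discriminant of $W$ up to sign. This discriminant lies in $\F_q^*$, and $\Delta^{1+\sigma}$ is a square because $q$ is odd. Hence $b_t$ is a square.
\end{proof}

We next compare $Y_t$ with the codes of~\cite[Section~4]{Sch2015}. In the notation~\eqref{eqn:form}, these are the spaces
\[
G_k=\{B\in X(m,q):b_j=0\text{ for $k<j<m-k$}\}\quad(0\le k\le n-1),
\]
and $G_k$ is an $(m-2k)$-code of size $q^{m(k+1)}$ by~\cite[Theorem~4.4]{Sch2015}. Two $\F_q$-linear codes are \emph{equivalent} if one is obtained from the other by a change of basis and an automorphism of $\F_q$.

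\begin{proposition}
\label{pro:properties}
The code $Y_t$ is an $(m-2t-1)$-design. For $t\ge1$, it is not equivalent to any $G_k$, for any choice of $\sigma$.
\end{proposition}
\begin{proof}
Represent $B$ by its matrix in a basis of $L$ over $\F_q$, and represent $B'$ by its matrix in the basis that is dual to it with respect to the trace. The trace of the product of these matrices is
\[
\sum_{i,j}B(e_i,e_j)B'(e_i,e_j)=\Tr\bigg(\sum_jb_jb'_j\bigg).
\]
Hence $G_t$ is orthogonal to $\{B:b_0=\dots=b_t=0\}$, and it is the full dual of this space by a comparison of dimensions. This space is contained in $Y_t$. The dual of $Y_t$ thus lies in the $(m-2t)$-code $G_t$, which proves the first statement.

Equivalence preserves the property that a linear code contains a form of rank one after extension of scalars to $L$. Every $G_k$ has this property, since the $L$-span of the forms $\Tr(b_0xy)$ contains the square of a linear functional. If $t\ge1$, then~\eqref{eqn:gram} shows that each form $B$ in $Y_t\otimes L$ satisfies $B(e_i,e_i)=0$ for all $i$. A symmetric matrix with zero diagonal cannot have rank one.
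\end{proof}

\section{Applications to classical coding theory}
\label{sec:coding}

Following~\cite[Section~5]{Sch2015}, we attach two codes of length $q^m-1$ to a subset $Y$ of $X(m,q)$. The code $\C_1(Y)$ consists of the functions $x\mapsto B(x,x)$ on the nonzero vectors of $V$, where $B\in Y$. The code $\C_2(Y)$ consists of the sums of these functions and linear functions. Theorem~\ref{thm:main} bounds the size of every code of the second kind, additive or not, with large minimum distance.

\begin{corollary}
\label{cor:classical}
Let $m\ge3$ be odd. If the minimum distance of $\C_2(Y)$ exceeds $q^{m-1}(q-1)-q^{(m+1)/2}$, then
\[
\abs{\C_2(Y)}\le q^m+4\,q^{3m-1}\Big(\frac{37}{m}\Big)^{e/2}.
\]
\end{corollary}
\begin{proof}
By~\cite[Lemma~5.3]{Sch2015}, the coset of the linear functions that contains a quadratic form of rank $i\ge1$ has a word of weight at most $q^{m-1}(q-1)-q^{m-\floor{i/2}-1}$. For $i\le m-2$, this is at most $q^{m-1}(q-1)-q^{(m+1)/2}$. Hence $Y$ is an $(m-1)$-code. Since $\abs{\C_2(Y)}=q^m\abs{Y}$, the bound follows from Theorem~\ref{thm:main}.
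\end{proof}

Finally, consider the codes of Section~\ref{sec:constructions} and put $\delta=t+1$. By Theorem~\ref{thm:construction} and Proposition~\ref{pro:properties}, the set $Y_t$ is a $(2\delta)$-code and a $(2n-2\delta+1)$-design in $X(2n,q)$. By~\cite[Proposition~3.10]{Sch2015}, the inner distribution of such a set is determined by its size, so $Y_t$ has the same inner distribution as $G_{n-t-1}$. It then follows from~\cite[Theorems~5.2 and~5.4]{Sch2015} that $\C_1(Y_t)$ and $\C_2(Y_t)$ have the same distance enumerators as the cyclic codes $\C_1(G_{n-t-1})$ and $\C_2(G_{n-t-1})$, respectively.

\end{document}
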